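\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{Motivic Eilenberg--MacLane Galois extensions via retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
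We give a short proof of the theorem of Beaudry, Hess, Kedziorek, Merling and Stojanoska that a map of commutative rings is Galois exactly when the induced map of motivic Eilenberg--MacLane spectra is. The proof uses only that the Eilenberg--MacLane functor is lax symmetric monoidal, additive and faithful. It requires no spectral sequences, cellularity or vanishing theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a commutative $R$-algebra $T$. In the theory of Auslander and Goldman \cite{AG} and Chase, Harrison and Rosenberg \cite{CHR}, the extension $R\to T$ is Galois when $R\cong T^G$ and $T\otimes_RT\cong\prod_GT$. Rognes \cite{Rognes} carried this definition over to ring spectra, and showed that on Eilenberg--MacLane spectra it reduces to the algebraic one.

Beaudry, Hess, Kedziorek, Merling and Stojanoska \cite{BHKMS} developed Galois theory for motivic ring spectra and established the corresponding comparison. Write $\HH A$ for the motivic Eilenberg--MacLane spectrum of an abelian group $A$ over a nonempty Noetherian scheme $S$ of finite Krull dimension.

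\begin{mainthm}[{\cite[Theorem 4.2.1]{BHKMS}}]
Let $R\to T$ be a map of commutative rings, and let a finite group $G$ act on $T$ by $R$-algebra automorphisms. Then $R\to T$ is $G$-Galois if and only if $\HH R\to\HH T$ is a homotopical $G$-Galois extension of motivic ring spectra over $S$.
\end{mainthm}

The purpose of this note is to prove this theorem, for all such $S$, $R$, $T$ and $G$, without computing the homotopy groups of a smash product or of a homotopy fixed point spectrum.

\subsection*{Description of the results}

In Section~\ref{sec:formal} we prove the comparison for any functor $\HH$ on abelian groups that is lax symmetric monoidal, additive and faithful (Theorem~\ref{thm:formal}). The two implications are treated together. The point is that each of the two Galois properties forces the algebraic map $h\colon T\otimes_RT\to\prod_GT$ to be \emph{surjective}. On the homotopical side this holds simply because a faithful functor reflects epimorphisms. Once $h$ is surjective, explicit formulas exhibit $T$ as a retract of a finite free $T^G$-module and as a retract of a coinduced $G$-module. On such retracts, $\HH$ is compatible with tensor products and with fixed points by additivity alone.

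In Section~\ref{sec:motivic} we check the three hypotheses for the motivic functor $\HH$. Two are immediate from its definition. Faithfulness is seen at one geometric point of $S$, where it comes from the identity $H^{0,0}(\Spec k,A)=A$.

\subsection*{Related work}

The topological prototype is \cite[Proposition 4.2.1]{Rognes}, which is proved with the K\"unneth and homotopy fixed point spectral sequences. The proof in \cite[Section 4.2]{BHKMS} uses motivic versions of both. It also relies on a vanishing range for motivic cohomology, a flat change of coefficients formula, an $\operatorname{Ext}$ computation over $R[G]$, and the cellularity of $\HH A$. This last input is deep: Hoyois \cite{Hoyois} derives it from the Hopkins--Morel equivalence, for bases essentially smooth over a field and with the characteristic exponent inverted. None of these ingredients is needed here.

There are also general results on moving Galois extensions along strong symmetric monoidal functors. Rognes treats base change in \cite[Section 7.1]{Rognes}, and Carmeli, Schlank and Yanovski prove a detection theorem in \cite[Section 2.1]{CSY} under dualizability and ambidexterity hypotheses. We do not use these results. In particular, we need not know that $\HH$ is exact or that it satisfies a general K\"unneth formula.

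The algebra in Lemma~\ref{lem:algebra} is classical. The dual basis and the element of trace one are from \cite[Theorem 1.3 and Lemma 1.6]{CHR}, and the passage from that element to a retraction is Higman's averaging argument \cite{Higman}. We include the proof for completeness. Our contribution is the reduction of both directions of the theorem to this lemma. The other results of \cite{BHKMS}, such as the forward Galois correspondence and the theorem on $\mathsf{KO}\to\mathsf{KGL}$, are independent of the theorem above and are not treated here.

\section{A formal comparison of Galois extensions}\label{sec:formal}

\subsection{Galois extensions and comparison maps}

Throughout, $G$ is a finite group with identity element $e$, and $T$ is a commutative $R$-algebra on which $G$ acts by $R$-algebra automorphisms.

\begin{convention}\label{conv}
Let $(\CC,\wedge)$ be a presentably symmetric monoidal stable $\infty$-category. We fix a lax symmetric monoidal functor $\HH\colon\Ab\to\CC$ such that the induced functor $\Ab\to\Ho\CC$ is additive and faithful.
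\end{convention}

Being lax symmetric monoidal, $\HH$ takes commutative rings to commutative algebras and modules to modules. Thus $\HH T$ is a commutative $\HH R$-algebra with an action of $G$. Being additive, $\HH$ preserves finite products, and we identify $\HH(\prod_GT)$ with $\prod_G\HH T$.

\begin{defn}\label{defn:galois}
The extension $R\to T$ is \emph{$G$-Galois} if the maps
\[
i\colon R\to T^G
\qquad\text{and}\qquad
h\colon T\otimes_RT\to\prod_GT,\quad x\otimes y\mapsto\big(x\,g(y)\big)_{g\in G},
\]
are bijective. The extension $\HH R\to\HH T$ is a \emph{homotopical $G$-Galois extension} if the maps
\[
\alpha\colon\HH R\to(\HH T)^{hG}
\qquad\text{and}\qquad
\beta\colon\HH T\wedge_{\HH R}\HH T\to\prod_G\HH T
\]
are equivalences. Here $\alpha$ is the canonical map, and the $g$-component of $\beta$ is $1\wedge\HH g$ followed by multiplication.
\end{defn}

Two natural maps relate these notions. For a $G$-module $M$, the inclusion of the invariants induces
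\[
\gamma_M\colon\HH(M^G)\to(\HH M)^{hG}.
\]
For $R$-modules $M$ and $N$, the lax monoidal structure induces
\[
\kappa_{M,N}\colon\HH M\wedge_{\HH R}\HH N\to\HH(M\otimes_RN).
\]
The multiplication of $\HH T$ is $\HH(m)\circ\kappa_{T,T}$, where $m$ is the multiplication of $T$. By naturality of $\kappa$, the $g$-component of $\beta$ is therefore $\HH\big(m\circ(1\otimes g)\big)\circ\kappa_{T,T}$. Also, $R\to T$ factors equivariantly through $T^G$. Hence, in $\Ho\CC$,
\begin{equation}\label{eqn:factor}
\alpha=\gamma_T\circ\HH i
\qquad\text{and}\qquad
\beta=\HH h\circ\kappa_{T,T}.
\end{equation}

Faithfulness is used only through the following observation.

\begin{lem}\label{lem:reflect}
Let $f$ be a map of abelian groups. If $\HH f$ has a right inverse in $\Ho\CC$, then $f$ is surjective. If $\HH f$ is an equivalence, then $f$ is bijective.
\end{lem}

\begin{proof}
Let $q$ be the projection onto the cokernel of $f$, so that $\HH q\circ\HH f=0$. If $\HH f$ has a right inverse, then $\HH q=0$, and so $q=0$. Dually, if $\HH f$ has a left inverse, then the inclusion of the kernel of $f$ is zero.
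\end{proof}

\subsection{Retracts}

For an abelian group $A$, let $\Map(G,A)$ be the coinduced $G$-module, with action $(g\cdot f)(x)=f(xg)$. Write $\ev_g\colon\Map(G,A)\to A$ for evaluation at $g$.

\begin{lem}\label{lem:retract}
\leavevmode
\begin{enumerate}
\item If $N$ is a finitely generated projective $R$-module, then $\kappa_{M,N}$ is an equivalence for every $R$-module $M$.
\item If the $G$-module $M$ is a retract of some $\Map(G,A)$, then $\gamma_M$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are natural, and a retract of an equivalence is an equivalence. We may therefore assume that $N=R^n$ in (1) and that $M=\Map(G,A)$ in (2).

For (1), additivity reduces us to $N=R$, where $\kappa_{M,R}$ is the unit equivalence $\HH M\wedge_{\HH R}\HH R\simeq\HH M$.

For (2), let $F(G_+,-)$ be the right adjoint of the forgetful functor $\CC^{BG}\to\CC$. The underlying object of $F(G_+,X)$ is $\prod_GX$. Giving an object the trivial action and then forgetting it is the identity functor. Passing to right adjoints, we see that the composite of counits $F(G_+,X)^{hG}\to F(G_+,X)\to X$ is an equivalence.

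The equivariant map $\HH M\to F(G_+,\HH A)$ adjoint to $\HH(\ev_e)$ has components $\HH(\ev_g)$, so it is an equivalence by additivity. It follows that the composite
\[
(\HH M)^{hG}\longrightarrow\HH M\xrightarrow{\HH(\ev_e)}\HH A
\]
is an equivalence. Precomposing it with $\gamma_M$ gives the image under $\HH$ of the isomorphism $\ev_e\colon M^G\to A$. Hence $\gamma_M$ is an equivalence.
\end{proof}

The next lemma supplies the required retractions. Note that it does not assume $R=T^G$.

\begin{lem}\label{lem:algebra}
If $h$ is surjective, then
\begin{enumerate}
\item $T$ is a finitely generated projective $T^G$-module, and
\item the $G$-module $T$ is a retract of $\Map(G,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $x_1,y_1,\dots,x_n,y_n\in T$ such that $\sum_jx_j\,g(y_j)$ equals $1$ for $g=e$ and $0$ otherwise. The trace $\tr(t)=\sum_gg(t)$ is a $T^G$-linear map $T\to T^G$, and
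\begin{equation}\label{eqn:dual}
\sum_jx_j\tr(y_jt)=\sum_g\Big(\sum_jx_j\,g(y_j)\Big)g(t)=t
\qquad\text{for all }t\in T.
\end{equation}
This exhibits $T$ as a $T^G$-linear retract of $(T^G)^n$, which proves (1).

Put $a_j=\tr(y_j)\in T^G$. Taking $t=1$ in \eqref{eqn:dual} gives $\sum_jx_ja_j=1$. Multiplying together the $G$-translates of this equation, we obtain
\[
1=\prod_{g\in G}\Big(\sum_jg(x_j)\,a_j\Big).
\]
The polynomial $\prod_g\big(\sum_jg(x_j)X_j\big)$ has no constant term, and its coefficients lie in $T^G$ because $G$ permutes its factors. So $1$ belongs to the ideal of $T^G$ generated by the $a_j$. Since $\tr(T)$ is an ideal containing the $a_j$, there is $c\in T$ with $\tr(c)=1$.

Define $s\colon T\to\Map(G,T)$ and $p\colon\Map(G,T)\to T$ by
\[
s(t)(g)=g(t)
\qquad\text{and}\qquad
p(f)=\sum_{g\in G}g^{-1}\big(c\,f(g)\big).
\]
Both maps are equivariant, and $p(s(t))=\tr(c)\,t=t$. This proves (2).
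\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:formal}
Under Convention~\ref{conv}, the extension $R\to T$ is $G$-Galois if and only if $\HH R\to\HH T$ is a homotopical $G$-Galois extension.
\end{thm}

\begin{proof}
Either condition implies that $h$ is surjective. For the first this is part of the definition. For the second, $\beta=\HH h\circ\kappa_{T,T}$ is an equivalence, so $\HH h$ has a right inverse and Lemma~\ref{lem:reflect} applies. We may thus assume that $h$ is surjective.

By Lemmas~\ref{lem:algebra}(2) and~\ref{lem:retract}(2), the map $\gamma_T$ is an equivalence. So \eqref{eqn:factor} and Lemma~\ref{lem:reflect} show that
\[
\alpha\text{ is an equivalence}\iff i\text{ is bijective}.
\]
Either condition therefore implies that $i$ is bijective and $\alpha$ is an equivalence, and we may assume this as well.

Now $T$ is finitely generated and projective over $R\cong T^G$ by Lemma~\ref{lem:algebra}(1), so $\kappa_{T,T}$ is an equivalence by Lemma~\ref{lem:retract}(1). Applying \eqref{eqn:factor} and Lemma~\ref{lem:reflect} once more, we conclude that
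\[
\beta\text{ is an equivalence}\iff h\text{ is bijective}.\qedhere
\]
\end{proof}

\begin{rem}
The resulting Galois extensions $\HH R\to\HH T$ are always faithful. Indeed, with $c$ as in the proof of Lemma~\ref{lem:algebra}, the map $t\mapsto\tr(ct)$ is an $R$-linear retraction of $R\to T$. Every $\HH R$-module $X$ is thus a retract of $X\wedge_{\HH R}\HH T$.
\end{rem}

\begin{rem}
The ordinary Eilenberg--MacLane functor satisfies Convention~\ref{conv}, since $\pi_0\HH A=A$. So Theorem~\ref{thm:formal} also recovers \cite[Proposition 4.2.1]{Rognes}.
\end{rem}

\section{Motivic Galois extensions}\label{sec:motivic}

\subsection{Preliminaries}

Let $S$ be a Noetherian scheme of finite Krull dimension. We assume that $S$ is nonempty, as is implicit in \cite{BHKMS}; over the empty scheme all motivic spectra vanish.

Let $\SH(S)$ be the $\infty$-category of motivic spectra, with unit $\mathbb S$. The derived smash products and the homotopy fixed points of \cite{BHKMS} compute relative tensor products and limits over $BG$ in $\SH(S)$. For $\CC=\SH(S)$, Definition~\ref{defn:galois} is therefore the definition in \cite[Section 4.1]{BHKMS}.

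We recall the construction of $\HH A$ from \cite[Section 4]{Hoyois} and \cite[Sections 2.1--2.3]{HKO}. Let $\DM(S)$ be the stable $\infty$-category of motivic spectra with transfers and integral coefficients. Adding transfers is a symmetric monoidal functor $\SH(S)\to\DM(S)$, whose right adjoint we denote by $u_S$. Tensoring the unit of $\DM(S)$ with a complex of abelian groups defines an exact symmetric monoidal functor $c_S\colon\DD(\Z)\to\DM(S)$. The motivic Eilenberg--MacLane functor is the composite
\begin{equation}\label{eqn:H}
\HH\colon\Ab\longrightarrow\DD(\Z)\xrightarrow{\ c_S\ }\DM(S)\xrightarrow{\ u_S\ }\SH(S).
\end{equation}

Write $[-,-]$ for morphisms in a homotopy category. The functor $c_S$ induces a homomorphism
\[
\theta_S\colon A=[\Z,A]\longrightarrow[c_S\Z,c_SA]\cong[\mathbb S,\HH A],
\]
natural in the abelian group $A$. We use two standard facts.
\begin{enumerate}
\item[(a)] Any morphism $f\colon S'\to S$ of Noetherian schemes of finite Krull dimension induces a $\Z$-linear symmetric monoidal left adjoint $f^*\colon\DM(S)\to\DM(S')$ \cite[Section 2.2]{HKO}. In particular, $f^*c_S\simeq c_{S'}$.
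\item[(b)] If $k$ is a perfect field, then $\theta_{\Spec k}$ is an isomorphism. This is the identity $H^{0,0}(\Spec k,A)=A$ \cite[Lecture 3]{MVW}, together with the representability of motivic cohomology by $\HH A$ over $k$ \cite[Section 4.3]{Hoyois}.
\end{enumerate}
Fact (b) is a special case of the identification $\pi_{0,0}\HH A=A$ that is also used in \cite{BHKMS}. It is the only value of motivic cohomology that we need.

\subsection{Motivic Eilenberg--MacLane spectra}

We can now prove the theorem of the introduction.

\begin{thm}\label{thm:motivic}
Let $S$ be a nonempty Noetherian scheme of finite Krull dimension, and let a finite group $G$ act on a commutative $R$-algebra $T$ by $R$-algebra automorphisms. Then $R\to T$ is $G$-Galois if and only if $\HH R\to\HH T$ is a homotopical $G$-Galois extension in $\SH(S)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formal}, it suffices to check that \eqref{eqn:H} satisfies Convention~\ref{conv}.

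Each of the three functors in \eqref{eqn:H} is additive and lax symmetric monoidal. For the first, the structure map is $M\otimes^{\mathbb L}N\to M\otimes N$. The second is exact and symmetric monoidal, and the third is right adjoint to a symmetric monoidal functor.

For faithfulness, choose a point $f\colon\Spec k\to S$ with $k$ algebraically closed. By (a), the composite
\[
A\xrightarrow{\ \theta_S\ }[c_S\Z,c_SA]\xrightarrow{\ f^*\ }[c_{\Spec k}\Z,c_{\Spec k}A]
\]
is $\theta_{\Spec k}$, which is an isomorphism by (b). Hence $\theta_S\colon A\to[\mathbb S,\HH A]$ is injective for every $A$. If $\varphi\colon A\to B$ satisfies $\HH\varphi=0$, then $\theta_S(\varphi(a))=\HH\varphi\circ\theta_S(a)=0$ for all $a\in A$, and so $\varphi=0$.
\end{proof}

\end{document}
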